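\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Uo}{U^{\circ}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cl}[2]{\overline{#1\otimes #2}}

\begin{document}

\title[Finite duals and cohomological dimension one]{Finite duals of cocommutative Hopf algebroids and cohomological dimension one. Application to arbitrary differential rings}
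\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Kaoutit and G\'omez-Torrecillas attached to a cocommutative Hopf algebroid $(A,U)$ a commutative one, its finite dual $\Uo$. They proved that the $U$-modules and the $\Uo$-comodules which are finitely generated and projective over $A$ are the same, provided that the canonical map $\Uo\to U^*$ is injective. We replace this hypothesis by a strictly weaker one, which holds for the ring of operators of every commutative differential ring. We then determine the Hopf algebroids for which the conclusion holds after every scalar extension. They are those for which a certain commutative algebra $\Lambda(U)$ is zero, and in characteristic zero they are those of cohomological dimension at most one. For two commuting derivations the conclusion fails over a finitely generated algebra.
\end{abstract}

\maketitle
\tableofcontents

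\section*{Introduction}

\subsection*{Motivation and background}
Differential modules over a differential field are the representations of an affine groupoid, by Tannaka duality \cite{De}. Over a differential ring $A$, the differential modules which are finitely generated and projective (\emph{fgp}) need not form an abelian category, and that argument is no longer available.

El Kaoutit and G\'omez-Torrecillas \cite{EG} studied the question for any cocommutative Hopf algebroid $(A,U)$. From the category $\cA_U$ of $U$-modules which are fgp over $A$ they built a commutative Hopf algebroid $\Uo$, an algebra map $\zeta:\Uo\to U^*$, and a symmetric monoidal functor
\[
\chi:\cA_U\longrightarrow\cA^{\Uo}
\]
to the category of fgp comodules. Their main theorem \cite[Theorem 4.2.2]{EG} says that $\chi$ is an isomorphism if $\zeta$ is injective. They verified this hypothesis when $A$ is hereditary noetherian and when $U$ is fgp over $A$. In order to widen the scope of the theorem, they asked for further cases \cite[Problem 1]{EG}. Injectivity of $\zeta$ is again a hypothesis in \cite[Theorem B]{AES}, and $\Uo$ is computed in \cite{ES} for differential fields.

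However, $\zeta$ is not injective for any non-zero vector field on a smooth manifold (Example \ref{ex:smooth}). So no criterion for injectivity can cover all differential rings. We show that $\chi$ is an isomorphism for all of them nonetheless, and we identify the property of $U$ which is responsible for this.

\subsection*{Description of the results}
Let $N$ be the kernel of the counit of $U$, and let $\cd(U)$ be the projective dimension of the $U$-module $A$ relative to $A\to U$. We call $\Uo$ \emph{connected} if the natural derivative $\Uo\to\Uo\otimes_AN^*$ kills only the image of the source map.

\begin{main}\label{A}
If $\Uo$ is connected, then $\chi$ is an isomorphism of symmetric monoidal categories. The finite dual is connected if $\zeta$ is injective, and also if $\cd(U)\le1$.
\end{main}

If $U$ acts on a commutative $A$-algebra $B$, the smash product $U_B$ is a cocommutative Hopf algebroid over $B$, called a \emph{scalar extension} of $U$. For example, the scalar extensions of $\mathbb Z[Y]$ are the rings of operators of all commutative differential rings. We attach to $U$ a commutative $A$-algebra $\Lambda(U)$ and prove the following, with no flatness or finiteness assumption.

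\begin{main}\label{B}
For a cocommutative Hopf algebroid $(A,U)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\chi$ is an isomorphism for every scalar extension of $U$.
\item $\chi$ is an equivalence for every scalar extension of $U$.
\item The finite dual of every scalar extension of $U$ is a Galois coring.
\item The finite dual of every scalar extension of $U$ is connected.
\item $\Lambda(U)=0$.
\end{enumerate}
These conditions hold if $\cd(U)\le1$. When $A$ is a $\mathbb Q$-algebra, they hold if and only if $\cd(U)\le1$.
\end{main}

\begin{main}\label{C}
\begin{enumerate}[(1)]
\item For every commutative ring $A$ with a derivation $\delta$, the symmetric monoidal category of fgp differential modules is isomorphic, via $\chi$, to that of fgp comodules over $A[Y;\delta]^\circ$.
\item For every $n\ge2$ and every field of characteristic zero, there is a finitely generated commutative algebra with $n$ commuting derivations for which $\chi$ is not an equivalence.
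\end{enumerate}
\end{main}

Section \ref{s:prel} fixes the notation. Theorem \ref{A} is proved in Section \ref{s:conn}, by means of an integration operator on $\Uo$. Section \ref{s:Lambda} relates $\Lambda(U)$ to cohomology. In Section \ref{s:exotic} we assume that $\Lambda(U)\neq0$ and construct a comodule outside the essential image of $\chi$, which completes the proof of Theorem \ref{B}. Section \ref{s:appl} contains Theorem \ref{C}, the cases of Lie--Rinehart algebras and groups, and a comparison with other approaches.

\section{Preliminaries: Cocycles, finite duals and scalar extensions}\label{s:prel}
We collect here what is needed from \cite{EG}, together with some relative homological algebra.

\subsection{Notations and basic facts}
Throughout, $K$ is a commutative ring, $A$ is a commutative $K$-algebra, and $(A,U)$ is a cocommutative right Hopf algebroid \cite[\S\S1.2, 4.2]{EG}, with counit $\varepsilon$ and comultiplication $\Delta(u)=u_1\otimes u_2$. Modules and comodules are right ones, $\otimes$ means $\otimes_A$, and $X^*=\Hom_A(X,A)$.

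The category $\Mod_U$ is symmetric monoidal for the action $(x\otimes y)u=xu_1\otimes yu_2$ and the flip $\tau$. Its unit is $A$ and its inner homs are the modules $\Hom_A(X,Y)$. The Hopf condition says that
\begin{equation}\label{eq:hopf}
X\otimes_A{}_AU\longrightarrow U\otimes X,\qquad x\otimes u\longmapsto(1\otimes x)u,
\end{equation}
is a natural isomorphism from the induced module to the diagonal one. Hence $\Hom_U(U\otimes X,Y)\cong\Hom_A(X,Y)$.

The counit is $U$-linear. We put $N=\ker\varepsilon$, so that $U=A\oplus N$ over $A$, and we have the $A$-split exact sequence
\[
0\longrightarrow N\otimes N\longrightarrow U\otimes N\overset{\pi}{\longrightarrow}N\longrightarrow0,\qquad \pi=\varepsilon\otimes N.
\]
The elements of $Z(X)=\Hom_U(N,X)$ are called \emph{cocycles}. Each $x\in X$ gives the cocycle $dx:n\mapsto xn$. We call $x$ \emph{invariant} if $dx=0$, that is, if $a\mapsto xa$ is a $U$-linear map $A\to X$. For $c\in Z(X)$, the pushout of $N\subseteq U$ along $c$ is a $U$-module
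\begin{equation}\label{eq:ext}
X[c]=X\oplus eA,\qquad\text{with } de=c .
\end{equation}

The $A$-split sequences make $\Mod_U$ an exact category on which $\otimes$ is exact. By \eqref{eq:hopf} it has enough projectives, namely the summands of the modules $U\otimes X$. Its bounded derived category $\mathsf D$ is tensor triangulated, and $H^m(X)=\Hom_{\mathsf D}(A,X[m])$ is the relative group $\mathrm{Ext}^m_{(U,A)}(A,X)$ of \cite{Ho}. This is the usual $\mathrm{Ext}_U^m(A,X)$ if $U$ is projective over $A$. We put $\cd(U)=\sup\{m: H^m\ne0\}$. Thus $\cd(U)\le1$ if and only if $H^2=0$, if and only if $\pi$ has a $U$-linear section.

\subsection{The finite dual}
For a $K$-linear functor $G:\cA_U\to\Mod_K$, let $\langle G\rangle$ be the quotient of $\bigoplus_VV^*\otimes_KG(V)$, with $V$ running over a skeleton of $\cA_U$, by the relations
\[
\cl{\varphi f}{g}=\cl{\varphi}{G(f)g}\qquad(f:V\to W,\ \varphi\in W^*,\ g\in G(V)).
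\]
It is an $A$-module through $V^*$. Since $\cA_U$ has direct sums, each element is a single symbol $\cl\varphi g$. The construction preserves direct sums and cokernels, and $\langle\Hom_U(V,-)\rangle\cong V^*$ by $\cl\varphi f\mapsto\varphi f$.

The finite dual $\Uo$ is $\langle G\rangle$ for the forgetful functor $G$. It is an $A$-bimodule by $a(\cl\varphi v)a'=\cl{a\varphi}{va'}$. It is a commutative Hopf algebroid with unit $1=\cl{\id_A}{1}$ and
\[
(\cl\varphi v)(\cl\psi w)=\cl{(\varphi\star\psi)}{(v\otimes w)},\quad
\Delta^\circ(\cl\varphi v)=\sum_i\cl\varphi{e_i}\otimes\cl{e_i^*}v,\quad
\varepsilon^\circ(\cl\varphi v)=\varphi(v).
\]
Here $(\varphi\star\psi)(v\otimes w)=\varphi(v)\psi(w)$, and $\{e_i,e_i^*\}$ is a dual basis of $V$. The map $\zeta$ is given by $\zeta(\cl\varphi v)(u)=\varphi(vu)$, and the coaction of $\chi V$ is $v\mapsto\sum_ie_i\otimes\cl{e_i^*}v$.

A comodule $M$ with coaction $\varrho(m)=m_0\otimes m_1$ gives a module $LM$ with $mu=m_0\,\zeta(m_1)(u)$, and $L\chi=\id$. The functor $\chi$ is strict symmetric monoidal. So is $L$, because $\zeta(hh')(u)=\zeta(h)(u_1)\zeta(h')(u_2)$. See \cite[\S\S3, 4]{EG} for these facts.

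\subsection{Scalar extensions}
Let $B$ be a commutative algebra in $\Mod_U$. The \emph{scalar extension} $U_B$ is $U\otimes B$ with the product $(u\otimes b)(u'\otimes b')=uu'_1\otimes(bu'_2)b'$. Its modules are the $B$-modules in $\Mod_U$. They form a closed symmetric monoidal category under $\otimes_B$, whose inner homs are the $U$-submodules $\Hom_B(X,Y)\subseteq\Hom_A(X,Y)$. In this way $(B,U_B)$ is a cocommutative right Hopf algebroid, and $U_A=U$.

The symmetric monoidal functor $-\otimes B$ takes $\cA_U$ to $\cA_{U_B}$. It takes $U$, $N$ and $\pi$ to their analogues for $U_B$. In particular a $U_B$-module has the same cocycles over $U$ and over $U_B$.

\section{Connected finite duals}\label{s:conn}
In this section we prove Theorem \ref{A}, in the stronger form needed for Theorem \ref{B}.

\subsection{Invariants and coinvariants}
Let $\mathscr R$ be the coring built from $\cA^{\Uo}$ as $\Uo$ is built from $\cA_U$. The coring $\Uo$ is \emph{Galois} if the map $\mathsf{can}:\mathscr R\to\Uo$, $\cl\varphi m\mapsto\varphi(m_0)m_1$, is bijective.

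\begin{lemma}\label{l:equiv}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\chi$ is an isomorphism, that is, $\chi L=\id$;
\item $\chi$ is an equivalence;
\item $\Uo$ is Galois;
\item for every $M\in\cA^{\Uo}$, each invariant $m\in LM$ satisfies $\varrho(m)=m\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii) and (iv). An isomorphism $M\to\chi V$ is also an isomorphism $\chi LM\to\chi L\chi V=\chi V$, so $M$ and $\chi LM$ have the same coaction. Thus (ii) implies (i).

The maps induced by $\chi$ and $L$ satisfy $\mathsf{can}\circ\mathscr R(\chi)=\id=\mathscr R(L)\circ\mathscr R(\chi)$. So (i) implies (iii). Conversely (iii) gives $\mathscr R(L)=\mathsf{can}$, which says that $\chi L=\id$.

Assume (iv) and put $V=LM$. The coevaluation $A\to V\otimes V^*=L(M\otimes\chi V^*)$ is $U$-linear, hence colinear as a map to $M\otimes\chi V^*$. The evaluation $\chi V^*\otimes\chi V\to A$ is colinear too. Therefore the composite $\chi V\to M\otimes\chi V^*\otimes\chi V\to M$ is colinear, and this composite is the identity map.
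\end{proof}

\begin{definition}
Define $\nabla:\Uo\to\Uo\otimes N^*$ by $\nabla h=h_1\otimes\zeta(h_2)|_N$. We say that $\Uo$ is \emph{connected} if $\nabla h=0$ implies $h=\varepsilon^\circ(h)1$.
\end{definition}

\begin{proposition}\label{p:conn}
If $\zeta$ is injective, then $\Uo$ is connected. If $\Uo$ is connected, then $\chi$ is an isomorphism of symmetric monoidal categories.
\end{proposition}
\begin{proof}
If $\nabla h=0$, then applying $\varepsilon^\circ$ gives $\zeta(h)|_N=0$. Hence $\zeta(h)=\zeta(\varepsilon^\circ(h)1)$, which proves the first claim.

For the second, let $M\in\cA^{\Uo}$ and write $h_{\varphi,m}=\varphi(m_0)m_1$. Coassociativity gives $\Delta^\circ h_{\varphi,m}=\sum_ih_{\varphi,e_i}\otimes h_{e_i^*,m}$, and we have $\zeta(h_{e_i^*,m})(n)=e_i^*(mn)$. If $m$ is invariant, then $\nabla h_{\varphi,m}=0$, so $h_{\varphi,m}=\varphi(m)1$ for all $\varphi$. Therefore $\varrho(m)=\sum_ie_i\otimes h_{e_i^*,m}=m\otimes1$, and Lemma \ref{l:equiv} applies.
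\end{proof}

\subsection{The algebra $\Lambda(U)$ and integration}
We enlarge $\Mod_U$ to an $A$-linear category $\Mod_U^\sharp$ with the same objects and with
\[
\Hom^\sharp(X,Y)=\big\langle V\mapsto\Hom_U(X,V\otimes Y)\big\rangle .
\]
For $f:X\to V\otimes Y$ and $g:Y\to W\otimes Y'$, write $gf$ for $(V\otimes g)\circ f$. Composition is defined by $(\cl\psi g)\circ(\cl\varphi f)=\cl{(\varphi\star\psi)}{gf}$. A $U$-linear map $f$ is viewed as the morphism $\cl{\id_A}f$.

\begin{definition}
We put $\Lambda(U)=\End^\sharp(N)\big/\,\pi\circ\Hom^\sharp(N,U\otimes N)$.
\end{definition}

The denominator is a right ideal. So $\Lambda(U)=0$ if and only if $\pi$ has a section in $\Mod_U^\sharp$, which is the case if $\cd(U)\le1$. Since $-\otimes B$ induces a functor $\Mod_U^\sharp\to\Mod_{U_B}^\sharp$,
\begin{equation}\label{eq:stable}
\Lambda(U)=0\quad\Longrightarrow\quad\Lambda(U_B)=0\ \text{ for every }B.
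\end{equation}

\begin{theorem}\label{t:int}
If $\Lambda(U)=0$, then $\Uo$ is connected.
\end{theorem}
\begin{proof}
Let $V\in\cA_U$, $\varphi\in V^*$ and $c\in Z(V)$. The module $V[c]$ of \eqref{eq:ext} lies in $\cA_U$. Extend $\varphi$ to a form $\varphi_c$ on it by $\varphi_c(e)=0$, and put $\mathcal I(\varphi,c)=\cl{\varphi_c}{e}\in\Uo$. This is $K$-linear in $\varphi$. A morphism $f:V\to W$ extends to $V[c]\to W[fc]$ by $e\mapsto e$, so $\mathcal I(\psi f,c)=\mathcal I(\psi,fc)$. Taking for $f$ a scalar, and then the sum and the two projections $V\oplus V\to V$, we see that $\mathcal I$ is $K$-linear in $c$. We obtain a map
\[
\mathcal I:\langle Z\rangle=\Hom^\sharp(N,A)\longrightarrow\Uo .
\]
If $c=dv$, then $e-v$ is invariant, so $\cl{\varphi_c}{(e-v)}=-\varphi(v)1$. Also $\cl{\varphi_c}v=\cl\varphi v$. Hence, for $h=\cl\varphi v$,
\begin{equation}\label{eq:ftc}
\mathcal I(\cl\varphi{dv})=h-\varepsilon^\circ(h)1 .
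\end{equation}

By \eqref{eq:hopf}, $\Hom^\sharp(U\otimes N,A)\cong\langle\Hom_A(N,-)\rangle$. Under this identification, precomposition with $\pi$ is induced by the inclusions $Z(V)\subseteq\Hom_A(N,V)$. The well defined map
\[
\Uo\otimes N^*\longrightarrow\langle\Hom_A(N,-)\rangle,\qquad(\cl\psi w)\otimes\lambda\longmapsto\cl\psi{w\lambda(-)},
\]
therefore sends $\nabla h$ to $(\cl\varphi{dv})\circ\pi$. Suppose that $\nabla h=0$. As $\pi$ has a section in $\Mod_U^\sharp$, we get $\cl\varphi{dv}=0$, and \eqref{eq:ftc} gives $h=\varepsilon^\circ(h)1$.
\end{proof}

Theorem \ref{A} follows from Proposition \ref{p:conn} and Theorem \ref{t:int}.

\section{The algebra $\Lambda(U)$ and cohomological dimension}\label{s:Lambda}
We show that $\Lambda(U)$ is a commutative algebra, and that in characteristic zero it vanishes only if $\cd(U)\le1$. In tensor products, the factors taken from $\cA_U$ are tacitly moved to the left.

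\subsection{Commutativity}
For $U$-linear maps $h,h':N\otimes N\to X$, write $h\sim h'$ if $h-h'$ extends to a $U$-linear map on $U\otimes N$. This relation is compatible with sums and with composition on the left.

\begin{lemma}\label{l:EH}
Let $V,W\in\cA_U$, $f\in Z(V\otimes N)$ and $g\in Z(W\otimes N)$.
\begin{enumerate}[(i)]
\item $h\tau\sim-h$ for every $U$-linear $h:N\otimes N\to X$.
\item $f\otimes N\sim N\otimes f$, and $N\otimes gf\sim f\otimes g\sim N\otimes fg$.
\item If $N\otimes f\sim0$, then $f$ factors through $V\otimes\pi$.
\end{enumerate}
Consequently $\Lambda(U)$ is a commutative quotient algebra of $\End^\sharp(N)$.
\end{lemma}
\begin{proof}
The map $\nu:U\otimes N\to U\otimes U$ given by $\nu(u\otimes n)=u\otimes n+n\otimes u-\Delta(n\varepsilon(u))$ is $U$-linear. It is killed by $\varepsilon\otimes U$ and by $U\otimes\varepsilon$, so it takes values in $N\otimes N$. Its restriction to $N\otimes N$ is $1+\tau$. Hence $h\nu$ extends $h+h\tau$, which proves (i).

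By (i), $f\otimes N=(V\otimes\tau)(N\otimes f)\tau\sim-(V\otimes\tau)(N\otimes f)$. The last map is equivalent to $N\otimes f$, because $(V\otimes\nu)(U\otimes f)$ extends $(V\otimes(1+\tau))(N\otimes f)$. It follows that
\[
f\otimes g=(N\otimes g)(f\otimes N)\sim N\otimes gf,\qquad f\otimes g=(f\otimes N)(N\otimes g)\sim fg\otimes N\sim N\otimes fg .
\]

For (iii), let $h:U\otimes N\to V\otimes N\otimes N$ extend $N\otimes f$. The map $U\otimes f-h$ into $V\otimes U\otimes N$ vanishes on $\ker\pi$, so it equals $f'\pi$ for some $f'$. Then $(V\otimes\pi)f'\pi=f\pi$, whence $f=(V\otimes\pi)f'$.

By (ii) and (iii), the right ideal which defines $\Lambda(U)$ contains all commutators. So it is two-sided and the quotient is commutative.
\end{proof}

\subsection{Cohomological consequences of vanishing}
Let $\bb:A\to N[1]$ be the class in $\mathsf D$ of the sequence $0\to N\to U\to A\to0$. By dimension shifting, every element of $H^m(X)$ factors through $\bb^{\otimes m}$. For groups this is the universal property of the Berstein--Schwarz class \cite{DR}. The use of tensor nilpotence below is in the spirit of the descendable algebras of \cite{Ma}.

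\begin{theorem}\label{t:cd}
Assume that $\Lambda(U)=0$. Then $H^m(U\otimes X)=0$ for all $X$ and all $m\ge2$. If moreover $A$ is a $\mathbb Q$-algebra, then $\cd(U)\le1$.
\end{theorem}
\begin{proof}
\emph{Step 1.} We have $\Lambda(U)=\langle\Gamma\rangle$, where $\Gamma(V)$ is the cokernel of $Z(V\otimes U\otimes N)\to Z(V\otimes N)$. Choose an epimorphism $\Hom_U(A,-)\oplus\bigoplus_i\Hom_U(V_i,-)\to\Gamma$ whose first component is given by $\id_N$, and let $\Gamma'$ be its kernel. As $\langle\Gamma\rangle=0$, the element $(\id_A,0)$ of $A^*\oplus\bigoplus_iV_i^*$ is the image of a single symbol in $\langle\Gamma'\rangle$. That symbol provides morphisms $v:A\to Q$ and $b:Q'\to Q$ in $\cA_U$, where $Q'$ is a finite sum of the $V_i$, and a form $\varphi\in Q^*$, such that
\begin{equation}\label{eq:zigzag}
\varphi v=\id_A,\qquad\varphi b=0,\qquad v\otimes N+(b\otimes N)y=(Q\otimes\pi)h
\end{equation}
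for some $y\in Z(Q'\otimes N)$ and $h\in Z(Q\otimes U\otimes N)$.

Let $I$ be the complex $(v,b):A\oplus Q'\to Q$ in degrees $0$ and $1$, and let $\iota:I\to A$ be the projection. The form $\varphi$ is an $A$-linear null-homotopy of $\iota$. By \eqref{eq:hopf},
\begin{equation}\label{eq:ghost}
U\otimes\iota=0\quad\text{in }\mathsf D.
\end{equation}

\emph{Step 2.} Let $q:Q\to C$ be the canonical map to the cone of $b$, so that $\iota$ is the fibre of $qv:A\to C$. Apply $q\otimes\bb\otimes N$ to the last equation of \eqref{eq:zigzag}. Since $qb=0$ and $(\bb\otimes N)\pi=0$ in $\mathsf D$, we get $qv\otimes\bb\otimes N=0$, and so $qv\otimes\bb^{\otimes2}=0$. Therefore
\begin{equation}\label{eq:lift}
\bb^{\otimes2}\ \text{ factors through }\ \iota\otimes N[1]^{\otimes2}.
\end{equation}
For $m\ge2$, an element of $H^m(Y)$ factors through $\bb^{\otimes2}$, and hence through $\iota\otimes Y[m]$. For $Y=U\otimes X$ this map is zero by \eqref{eq:ghost}. This proves the first claim.

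\emph{Step 3.} Let $A$ be a $\mathbb Q$-algebra, and choose $n\ge1$ with $\bigwedge^nQ=0$. We claim that $\iota^{\otimes n}=0$. This map is invariant under the symmetric group, so it suffices to consider its restriction to the summand $T$ of $I^{\otimes n}$ cut out by the symmetrizer. In degree $j$ the complex $T$ is $\mathrm{Sym}^{n-j}(A\oplus Q')\otimes\bigwedge^jQ$, so $T$ lies in degrees less than $n$.

By \eqref{eq:ghost}, $\iota\circ(I\otimes\varepsilon)=0$, so $\iota$ factors through $I\otimes\bb$. Thus $\iota^{\otimes n}$ factors through $I^{\otimes n}\otimes\bb^{\otimes n}$, and its restriction to $T$ factors through $T\otimes N^{\otimes n}[n]$. This complex lies in negative degrees, so it has no non-zero morphism to $A$. The claim follows.

Now \eqref{eq:lift} gives $\bb^{\otimes2n}=0$, so $H^{2n}=0$. By Step 2, the connecting map $H^m(X)\to H^{m+1}(N\otimes X)$ is injective for $m\ge2$. Hence $H^2(X)$ embeds in $H^{2n}(N^{\otimes(2n-2)}\otimes X)=0$.
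\end{proof}

\section{Comodules which do not come from modules}\label{s:exotic}
Over a suitable scalar extension we construct a primitive element in the kernel of $\zeta$. The main task is to show that it is not zero. We isolate the data needed for this, because they will be used twice.

\subsection{Detecting systems}

\begin{definition}
A \emph{detecting system} for $U$ consists of a non-zero commutative $A$-algebra $S$ and, for $j=1,2,3$, a $U$-module $N_j$, a cocycle $\xi_j\in Z(N_j)$, and additive maps $\gamma_j:Z(V\otimes N_j)\to V\otimes S$ natural in $V\in\cA_U$. We require the following.
\begin{enumerate}
\item[(D1)] $\gamma_j\circ d=0$ and $\gamma_j(\xi_j)=1$.
\item[(D2)] Let $j\ne l$, $f\in Z(V\otimes N_j)$, $g\in Z(W\otimes N_l)$, and let $\mu:V\otimes W\to V'$ be a morphism in $\cA_U$. If the map $\mu(f\otimes g):N\otimes N\to V'\otimes N_j\otimes N_l$ satisfies $\mu(f\otimes g)\sim0$, then $\mu(\gamma_jf\otimes_S\gamma_lg)=0$ in $V'\otimes S$.
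\end{enumerate}
\end{definition}

\begin{proposition}\label{p:det}
If $\Lambda(U)\ne0$, then $U$ has a detecting system with $N_1=N_2=N_3=N$.
\end{proposition}
\begin{proof}
Take $S=\Lambda(U)$ and $\xi_j=\id_N$. For $f\in Z(V\otimes N)$, let $\gamma f\in V\otimes S=\Hom_A(V^*,S)$ send $\varphi$ to the class of $\cl\varphi f$. Then $\gamma$ is natural, $\gamma(\id_N)=1$, and $\gamma$ kills the maps which factor through $V\otimes\pi$. The cocycles $dx$ are among these, since $V\otimes\pi$ is surjective.

In the situation of (D2), Lemma \ref{l:EH} gives $N\otimes\mu(gf)\sim0$, and then shows that $\mu(gf)$ factors through $V'\otimes\pi$. Hence $0=\gamma(\mu(gf))=\mu(\gamma f\otimes_S\gamma g)$.
\end{proof}

\subsection{A primitive element}\label{ss:B}
Fix a detecting system. We define a graded commutative algebra $B=A\oplus B_1\oplus B_2$ in $\Mod_U$ by
\begin{align*}
B_1&=A\alpha\oplus A\beta\oplus N_1x\oplus N_2y\oplus N_2y'\oplus N_3z,\\
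B_2&=N_2w\oplus N_3\,\alpha z\oplus N_1\,\beta x\oplus(N_1\otimes N_3)xz\oplus(N_2\otimes N_3)yz\oplus(N_1\otimes N_2)xy' .
\end{align*}
The letters only label the summands; in particular $\alpha$ and $\beta$ are invariant. For $n_j\in N_j$ we set
\begin{gather*}
\alpha\cdot n_2y=\beta\cdot n_2y'=n_2w,\qquad\alpha\cdot n_3z=n_3\,\alpha z,\qquad\beta\cdot n_1x=n_1\,\beta x,\\
n_1x\cdot n_3z=(n_1\otimes n_3)xz,\qquad n_2y\cdot n_3z=(n_2\otimes n_3)yz,\qquad n_1x\cdot n_2y'=(n_1\otimes n_2)xy' .
\end{gather*}
Up to symmetry, all other products of summands of $B_+=B_1\oplus B_2$ are zero. The product is $U$-linear, and it is associative because $B_+^3=0$.

Let $c_1,\dots,c_r\in Z(B)$ satisfy $c_i(N)c_{i+1}(N)=0$. There is a $U_B$-module $P(c_1,\dots,c_r)$, free over $B$ on $e_0,\dots,e_r$, with $de_0=0$ and $de_i=e_{i-1}c_i$. Indeed, once $e_{i-1}$ is constructed, the hypothesis makes $n\mapsto e_{i-1}c_i(n)$ a $U$-linear map, and we apply \eqref{eq:ext} over $B$. In analogy with Chen's iterated integrals \cite{Ch}, put
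\[
[c_1|\cdots|c_r]=\cl{e_0^*}{e_r}\in U_B^\circ,
\]
the empty symbol being $1$. The span of $e_0,\dots,e_i$ is a submodule for each $i$. Using these submodules and their quotients, we find
\begin{equation}\label{eq:deconc}
\Delta^\circ[c_1|\cdots|c_r]=\sum_{i=0}^r[c_1|\cdots|c_i]\otimes_B[c_{i+1}|\cdots|c_r].
\end{equation}
Consider the cocycles $\mathbf x=\xi_1x$, $\mathbf y=\xi_2y$, $\mathbf y'=\xi_2y'$, $\mathbf z=\xi_3z$ and $\mathbf w=\xi_2w$. They satisfy
\begin{equation}\label{eq:rel}
\alpha\mathbf x=0,\qquad\alpha\mathbf y=\mathbf w=\beta\mathbf y',\qquad\beta\mathbf z=0 .
\end{equation}

\begin{lemma}\label{l:prim}
The element $t=[\mathbf x|\mathbf w|\mathbf z]$ satisfies $\zeta(t)=0$ and $\Delta^\circ t=1\otimes_Bt+t\otimes_B1$.
\end{lemma}
\begin{proof}
We have $e_3U_B=(e_3U)B\subseteq e_2B+e_3B$, and $e_0^*$ vanishes there. So $\zeta(t)=0$. Next consider the $B$-linear maps
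\begin{align*}
f&:P(\mathbf y)\to P(\mathbf x,\mathbf w),& &e_0\mapsto e_1\alpha,\quad e_1\mapsto e_2,\\
g&:P(\mathbf w,\mathbf z)\to P(\mathbf y'),& &e_0\mapsto e_0,\quad e_1\mapsto e_1\beta,\quad e_2\mapsto0 .
\end{align*}
By \eqref{eq:rel} they commute with $d$ on the bases, so they are $U_B$-linear. Hence $[\mathbf x|\mathbf w]=\cl{e_0^*f}{e_1}=0$ and $[\mathbf w|\mathbf z]=\cl{e_0^*}{g(e_2)}=0$. Now apply \eqref{eq:deconc}.
\end{proof}

\subsection{The primitive element is not zero}

\begin{proposition}\label{p:nonzero}
There is an additive map $\Theta:U_B^\circ\to S$ with $\Theta(t)=-1$.
\end{proposition}
\begin{proof}
Let $D=A\oplus A\alpha\oplus A\beta$, a subalgebra of $B$, and let $J$ be the ideal formed by the other summands. Then $J/J^2=\bigoplus_jE_j\otimes N_j$, where
\[
E_1=Ax\oplus A\,\beta x,\qquad E_2=Ay\oplus Ay'\oplus Aw,\qquad E_3=Az\oplus A\,\alpha z
\]
have invariant bases. On the $D$-module $E=\bigoplus_jE_j$, the element $\alpha$ sends $y\mapsto w$ and $z\mapsto\alpha z$, while $\beta$ sends $y'\mapsto w$ and $x\mapsto\beta x$. Each kills the other basis vectors.

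For each $P\in\cA_{U_B}$ put $V=P/PB_+$ and $\bar P=P/PJ$, and choose an $A$-linear section $\sigma:V\to P$. Since $B_+$ is nilpotent, $\sigma$ induces a $B$-linear isomorphism $V\otimes B\cong P$. This gives an isomorphism $V\otimes D\cong\bar P$ and a $D$-linear section $\hat\sigma:\bar P\to P/PJ^2$. We shall construct an endomorphism of $V\otimes S$ which is natural in $P$.

\emph{Step 1: seven operators.} Since $\id_{\bar P}$ is invariant, the cocycle $d\hat\sigma$ takes values in
\[
\Hom_D(\bar P,PJ/PJ^2)\cong\bigoplus_j\Hom_D(\bar P,\bar P\otimes_DE_j)\otimes N_j .
\]
The $U$-module $\Hom_D(\bar P,\bar P\otimes_DE_j)$ is isomorphic over $A$ to $\End_A(V)\otimes E_j$, so it lies in $\cA_U$. Applying the maps $\gamma_j$ to $d\hat\sigma$ we obtain
\[
\kappa\in\Hom_D(\bar P,\bar P\otimes_DE)\otimes S\cong\End_S(V\otimes S)\otimes E .
\]
Write $\kappa=\sum_e\kappa_e\otimes e$, where $e$ runs over the seven basis vectors of $E$.

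\emph{Step 2: commutation relations.} We claim that
\begin{equation}\label{eq:comm}
[\kappa_x,\kappa_z]=[\kappa_y,\kappa_z]=[\kappa_x,\kappa_{y'}]=0 .
\end{equation}
Put $\cE=\End_A(V)$, and let $Q_0\supseteq Q_1\supseteq Q_2$ be the $U$-modules of $A$-linear maps from $V$ to $P\supseteq PB_+\supseteq PB_2$. Canonically $Q_0/Q_1=\cE$, $Q_1/Q_2=\cE\otimes B_1$ and $Q_2=\cE\otimes B_2$. Let $a\in Z(\cE\otimes B_1)$ be $d\sigma$ modulo $Q_2$, with components $a_x\in Z(\cE\otimes N_1)$, $a_y,a_{y'}\in Z(\cE\otimes N_2)$ and $a_z\in Z(\cE\otimes N_3)$. The sections $\sigma$ and $\hat\sigma$ have the same reduction modulo $J^2+\alpha B+\beta B$. So, by naturality of the $\gamma_j$,
\[
\kappa_x=\gamma_1a_x,\qquad\kappa_y=\gamma_2a_y,\qquad\kappa_{y'}=\gamma_2a_{y'},\qquad\kappa_z=\gamma_3a_z .
\]
Composition and the action of $B$ give a $U$-linear product $Q_0\otimes(\cE\otimes B_1)\to Q_1$. Thus
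\[
U\otimes N\longrightarrow Q_1,\qquad u\otimes n\longmapsto(\sigma u)\cdot a(n)-(\sigma n)\varepsilon(u),
\]
is $U$-linear. It takes values in $Q_2$, because $\sigma u\equiv\id_V\,\varepsilon(u)$ modulo $Q_1$. On $N\otimes N$ it is $n\otimes n'\mapsto a(n)a(n')$. Taking the $xz$-component, we see that
\[
\big(n\otimes n'\mapsto a_x(n)a_z(n')+a_z(n)a_x(n')\big)\sim0 .
\]
By Lemma \ref{l:EH}(i), applied to the second term, this says that $\mu(a_x\otimes a_z)\sim0$, where $\mu:\cE\otimes\cE\to\cE$ is the commutator. Now (D2) gives $[\kappa_x,\kappa_z]=0$. The components $yz$ and $xy'$ give the other two relations.

\emph{Step 3: a natural endomorphism.} Put
\[
\theta=[\kappa_x,[\kappa_z,\kappa_w]]-[\kappa_x,[\kappa_y,\kappa_{\alpha z}]]-[\kappa_z,[\kappa_{y'},\kappa_{\beta x}]]\ \in\End_S(V\otimes S).
\]
Let $f:P\to P'$ be a morphism in $\cA_{U_B}$, and use primes for the data of $P'$. Write the induced map $\bar P\to\bar P'$ as $\bar f=f_0+\alpha f_\alpha+\beta f_\beta$, with $f_0,f_\alpha,f_\beta\in\Hom_A(V,V')$. We claim that $\theta'f_0=f_0\theta$.

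The map $\hat\sigma'\bar f-f\hat\sigma$ belongs to $\Hom_D(\bar P,P'J/P'J^2)$. Apply $d$ and then the $\gamma_j$ to it. By (D1) and naturality we get $\kappa'\bar f=(\bar f\otimes_DE)\kappa$. Let $\partial_e$ be the operator $g\mapsto\kappa'_eg-g\kappa_e$ on $\Hom_S(V\otimes S,V'\otimes S)$. Comparing coefficients in $E$ gives
\begin{gather*}
\partial_xf_0=\partial_yf_0=\partial_{y'}f_0=\partial_zf_0=0,\\
\partial_wf_0=-\partial_yf_\alpha-\partial_{y'}f_\beta,\qquad\partial_{\alpha z}f_0=-\partial_zf_\alpha,\qquad\partial_{\beta x}f_0=-\partial_xf_\beta .
\end{gather*}
The assignment $(T',T)\mapsto(g\mapsto T'g-gT)$ preserves brackets. Hence
\begin{align*}
\theta'f_0-f_0\theta&=\partial_x\partial_z\partial_wf_0-\partial_x\partial_y\partial_{\alpha z}f_0-\partial_z\partial_{y'}\partial_{\beta x}f_0\\
&=\partial_x(\partial_y\partial_z-\partial_z\partial_y)f_\alpha+(\partial_z\partial_{y'}\partial_x-\partial_x\partial_z\partial_{y'})f_\beta ,
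\end{align*}
and this is zero by \eqref{eq:comm}. Taking $f=\id$ shows that $\theta$ does not depend on $\sigma$. We may therefore define $\Theta(\cl\varphi p)=\varphi_0(\theta(p_0))\in S$, where $\varphi_0\in V^*$ and $p_0\in V$ are the reductions of $\varphi$ and $p$.

\emph{Step 4: the value at $t$.} For $P=P(\mathbf x,\mathbf w,\mathbf z)$ choose $\sigma(e_i)=e_i$. The $e_i$ are invariant in $\bar P$, and so are the matrix units $\epsilon_{il}:e_l\mapsto e_i$. We have
\[
d\hat\sigma=\epsilon_{01}x\otimes\xi_1+\epsilon_{12}w\otimes\xi_2+\epsilon_{23}z\otimes\xi_3 .
\]
By (D1) and naturality, $\kappa_x=\epsilon_{01}$, $\kappa_w=\epsilon_{12}$, $\kappa_z=\epsilon_{23}$, and the other four operators vanish. So $\theta=[\epsilon_{01},[\epsilon_{23},\epsilon_{12}]]=-\epsilon_{03}$ and $\Theta(t)=-1$.
\end{proof}

\begin{theorem}\label{t:exotic}
If $U$ has a detecting system, then $\chi$ is not an equivalence for $(B,U_B)$, where $B$ is the algebra of \S\ref{ss:B}.
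\end{theorem}
\begin{proof}
By Lemma \ref{l:prim}, the free $B$-module on $m,m'$ is a comodule with $\varrho(m)=m\otimes1$ and $\varrho(m')=m'\otimes1+m\otimes t$. Since $\zeta(t)=0$, the element $m'$ is invariant. Since $S\neq0$, Proposition \ref{p:nonzero} gives $t\ne0$. So condition (iv) of Lemma \ref{l:equiv} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Conditions (a), (b) and (c) are equivalent by Lemma \ref{l:equiv}. Condition (e) implies (d) by \eqref{eq:stable} and Theorem \ref{t:int}, and (d) implies (a) by Proposition \ref{p:conn}. Condition (b) implies (e) by Proposition \ref{p:det} and Theorem \ref{t:exotic}. Finally, $\cd(U)\le1$ implies (e) because $\pi$ then splits, and the converse over $\mathbb Q$ is Theorem \ref{t:cd}.
\end{proof}

\begin{remark}
The proof shows that (b) can be tested on a single scalar extension. The last assertion of Theorem \ref{B} does need characteristic zero. Indeed, let $U$ be the algebra of a non-trivial finite $p$-group over a field of characteristic $p$. Then $\cd(U)=\infty$, while (a) holds by \cite[Corollary 3.3.5 and Theorem 4.2.2]{EG}.
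\end{remark}

\section{Application: Differential rings, Lie--Rinehart algebras and groups}\label{s:appl}
We now specialize to the examples which motivated the finite dual, and prove Theorem \ref{C}.

\subsection{Ordinary differential and difference rings}
Let $\delta$ be a $K$-linear derivation of $A$; one may always take $K=\mathbb Z$. Let $U=A[Y;\delta]$, with $aY=Ya+\delta(a)$ and $Y$ primitive. Then $\cA_U$ is the category of fgp differential modules.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Here $N=YU$ is a free $U$-module. So $\pi$ splits, and Theorem \ref{A} applies.
\end{proof}

The same holds for a ring with any family of derivations and automorphisms, as long as no relations are imposed on the operators of a module. Indeed, the ring of operators is then a scalar extension of $K\langle Y_i,T_j^{\pm1}\rangle$, whose augmentation ideal is free on the elements $Y_i$ and $T_j-1$. This covers every inversive difference ring.

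\begin{example}\label{ex:smooth}
Let $K=\mathbb R$, let $A$ be the algebra of smooth functions on a manifold, and let $\delta$ be a non-zero vector field. Choose an integral curve joining two distinct points $p$ and $q$. Each $V\in\cA_U$ is the module of sections of a vector bundle with a covariant derivative along $\delta$. Parallel transport $T:V_q\to V_p$ along the curve is natural in $V$, so $\cl\varphi v\mapsto\varphi_p(Tv_q)$ is a linear form on $\Uo$.

Take $a,b\in A$ with disjoint supports and $a(p)=b(q)=1$. The form has value $1$ at $h=a1b$, so $h\ne0$. But $\zeta(h)(Y^n)=a\delta^n(b)=0$ for all $n\ge0$. Thus $\Uo$ is connected although $\zeta$ is not injective.
\end{example}

\subsection{Lie--Rinehart algebras and groups}

\begin{corollary}
\begin{enumerate}[(i)]
\item Let $\mathfrak L$ be a Lie--Rinehart algebra over $A\neq0$ which is fgp of constant rank $r$. In any characteristic, its enveloping Hopf algebroid satisfies the conditions of Theorem \ref{B} if and only if $r\le1$.
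\item Let $K$ be a field of characteristic zero and $G$ a group. Then $\chi$ is an isomorphism for every action of $G$ on a commutative $K$-algebra if and only if $G$ acts on a tree with finite vertex stabilizers.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By \cite{Ri}, the enveloping algebra $U$ is projective over $A$, and $A$ has a projective resolution of length $r$ over $U$. So $\cd(U)\le r$. By \cite[\S2]{Hu}, $\mathrm{Ext}^r_U(A,U)\cong\bigwedge^r\mathfrak L^*\ne0$. If $r\ge2$, then $\Lambda(U)\ne0$ by Theorem \ref{t:cd}.

(ii) By Dunwoody's theorem \cite{Du}, $G$ has such an action if and only if its cohomological dimension over $K$ is at most one.
\end{proof}

\subsection{Commuting derivations of a finitely generated algebra}
The algebra $B$ obtained from Proposition \ref{p:det} is usually not noetherian. We now construct a detecting system whose modules are finitely generated.

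Let $K$ be a field of characteristic zero and let $n\ge2$. Put
\[
O=K[s_{ij}:1\le i\le n,\ 1\le j\le3],\qquad A=O\oplus(\Omega^1_{O/K})^{\oplus n},
\]
where the second summand is an ideal of square zero. Let $\delta_i$ kill that ideal and send $f\in O$ to its differential in the $i$-th copy of $\Omega^1_{O/K}$. These are derivations, and they commute because $\delta_i\delta_l=0$.

Let $U=A[Y_1,\dots,Y_n;\delta_1,\dots,\delta_n]$. Its modules are the $A$-modules with commuting operators $\partial_1,\dots,\partial_n$ which satisfy the Leibniz rule. In particular, an $O$-module with commuting $O$-linear operators is a $U$-module. For $j=1,2,3$, let $F_j$ be $O$ with $\partial_i$ acting as multiplication by $s_{ij}$, and put
\[
N_j=(s_{1j},\dots,s_{nj})\subseteq F_j,\qquad O_j=F_j/N_j .
\]
The operators vanish on $O_j$. We also regard $O$ itself as a $U$-module with zero operators.

\begin{lemma}\label{l:acyclic}
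Let $V\in\cA_U$ and $l\ne j$, and let $G$ be one of $O$, $O_l$, $N_l$. For $X=V\otimes F_j\otimes G$, the map $d:X\to Z(X)$ is bijective.
\end{lemma}
\begin{proof}
By the Quillen--Suslin theorem $V\otimes O$ is free over $O$, so $V$ is free over $A$. Write $\partial_i=\delta_i+M_i$ in a basis. For $k\ne i$ we have $\delta_iM_k-\delta_kM_i+[M_i,M_k]=0$. Multiplying by $M_i^m$ and taking traces gives
\[
\tr(M_i^m\,\delta_iM_k)=\tfrac1{m+1}\,\delta_k\tr(M_i^{m+1})\qquad(m\ge0).
\]
The two sides lie in different copies of $\Omega^1_{O/K}$, so both vanish. Hence the powers of the reduction $\bar M_i$ of $M_i$ to $O$ have their traces in $K$. By Newton's identities, the characteristic polynomial $p_i$ of $\bar M_i$ has coefficients in $K$.

On $X$ the operator $\partial_i$ is $O$-linear and equals $\bar M_i+s_{ij}+c_i$, where $c_i=s_{il}$ if $G=N_l$ and $c_i=0$ otherwise. Put $q_i=p_i(-s_{ij}-c_i)\in O$. By the Cayley--Hamilton theorem, $q_i$ acts on $X$ as $r_i\partial_i$ for some $r_i\in O[\partial_i]$. As an $O$-module, $X$ is $K[s_{1j},\dots,s_{nj}]\otimes_KX_0$, where $X_0$ is a module over the ring of the remaining variables. Up to sign, $q_i$ is monic in $s_{ij}$ with coefficients in that ring. So $q_1$ is injective on $X$, and $q_2$ is injective on $X/q_1X$.

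It follows that $\partial_1$, and hence $d$, is injective. Let $c\in Z(X)$ and put $x_i=c(Y_i)$, so that $\partial_ix_k=\partial_kx_i$. The element $x'=r_1x_1$ satisfies $\partial_ix'=q_1x_i$. Then $q_2x'=r_2\partial_2x'\in q_1X$, so $x'=q_1x$ for some $x$, and $\partial_ix=x_i$. As the $Y_i$ generate $N$, we get $c=dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $S=K$, viewed as the residue field of $A$ at the origin. Put $\xi_j=d1\in Z(N_j)$, where $1\in F_j$. By Lemma \ref{l:acyclic}, each $f\in Z(V\otimes N_j)$ equals $d\tilde f$ for a unique $\tilde f\in V\otimes F_j$. Let $\gamma_jf\in V\otimes S$ be the value of $\tilde f$ at the origin. This is natural in $V$. Condition (D1) holds because the elements of $N_j$ vanish at the origin.

Let $f,g,\mu$ be as in (D2), and let $h:U\otimes N\to V'\otimes N_j\otimes N_l$ extend $\mu(f\otimes g)$. The $U$-linear map
\[
U\otimes N\longrightarrow V'\otimes F_j\otimes N_l,\qquad u\otimes n'\longmapsto\mu(\tilde fu\otimes g(n'))-h(u\otimes n'),
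\]
vanishes on $\ker\pi$. By Lemma \ref{l:acyclic} it equals $dx\circ\pi$ for some $x\in V'\otimes F_j\otimes N_l$.

Map this equality to $V'\otimes O_j\otimes F_l$, and denote images by bars. The term $h$ disappears, and the image $\bar f$ of $\tilde f$ in $V\otimes O_j$ is invariant. We obtain $d\bar x=d\big(\mu(\bar f\otimes\tilde g)\big)$. Lemma \ref{l:acyclic}, with $j$ and $l$ exchanged, gives $\bar x=\mu(\bar f\otimes\tilde g)$. The left side vanishes at the origin, since $N_l$ does. So $\mu(\gamma_jf\otimes_S\gamma_lg)=0$, and we have a detecting system.

The algebra $B$ of \S\ref{ss:B} is a finitely generated $A$-module, hence a finitely generated $K$-algebra. The Hopf algebroid $U_B$ is the ring of operators of its $n$ commuting derivations. Theorem \ref{t:exotic} finishes the proof.
\end{proof}

\subsection{Comparison with other approaches}
For simple differential rings, Andr\'e \cite[\S2]{An} shows that finitely generated differential modules are projective and generate Tannakian categories. Duong and Hai \cite{DH} treat Tannaka duality over Dedekind rings. Sch\"appi's recognition theorem \cite{Sch} allows any base, and assumes that the category of elements of the fibre functor is cofiltered. All these results rest on exactness properties of the fibre functor. Theorem \ref{t:int} uses instead the fact that $\cA_U$ is closed under extensions. The step of adjoining one generator in its proof has a counterpart in the theory of automata, in the fixed point theorem for colimits of coalgebras with free finitely generated carrier \cite{AMU}.

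Theorem \ref{B} concerns all scalar extensions at once. For a single pair $(A,U)$ the condition $\Lambda(U)=0$ is not necessary, since $\chi$ is always an isomorphism over a Dedekind domain \cite[Corollary 4.2.3]{EG}. Our counterexamples have nilpotent elements, and we do not settle the following question.

\begin{problem}
Is $\chi$ an isomorphism for every finite family of commuting vector fields on a smooth complex affine variety?
\end{problem}

\end{document}
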